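\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{rem}{Remark}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\bO}{\mathbf{O}}
\newcommand{\qed}{\hfill$\blacksquare$}

\title{Computing Complex Dimension Deterministically\\ from a Single Power Series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction and Main Results}

We give a short, self-contained proof of Rojas' deterministic complexity bound
for the dimension of a complex algebraic set \cite[Thm.~1]{roj}. Our algorithm
expands one power series by fixed-point iteration and then compares the ranks
of two matrices. It never constructs a root of the input system, and it uses no
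multivariate resultants. The resulting bound is also stronger than the
original, since it has no factor exponential in the number of variables.

Let $F:=(f_1,\ldots,f_m)$ be a list of nonzero polynomials in
$\C[x_1,\ldots,x_n]$, having $k$ monomial terms altogether, and let
$Z_F\subseteq\C^n$ be its zero set. We put $\dim\emptyset:=-1$. Let $Q_F$ be the
convex hull of the origin $\bO$, the standard basis vectors $e_1,\ldots,e_n$,
and the exponent vectors of $F$. The {\bf normalized volume} of a polytope in
$\R^n$ is $n!$ times its Euclidean volume, and $V_F$ denotes that of $Q_F$.

We work in the BSS model over $\C$ \cite{bcss}. The input is a list of terms
with exponents in binary. We count field operations and equality tests, as well
as the bit operations spent on exponents. The number $V_F$ is not supplied with
the input.

\begin{thm}\label{thm:main}
One can compute $\dim Z_F$ deterministically using $\cO(n^7kV_F^6)$ arithmetic
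operations. In particular, $\cO(n^{2.312}\,11^n\,kV_F^{7.376})$ operations
suffice.
\end{thm}

The second assertion is the theorem of \cite{roj}. Cutting with generic
hyperplanes reduces it to deciding whether a system has a root, and our next
result turns that question into linear algebra.

\begin{thm}\label{thm:test}
Let $E$ be a field of characteristic $0$, and let $Q\subset\R^n_{\geq0}$ be a
lattice polytope of normalized volume $V$ containing $\bO,e_1,\ldots,e_n$.
Suppose $f_1,\ldots,f_m\in E[x_1,\ldots,x_n]$ are not all zero and have all
their exponent vectors in $Q$. Set
\[ W:=(n+1)V,\qquad N:=2W^2+1. \]
Take indeterminates $p=(p_1,\ldots,p_n)$ and
$A=(A_{ij})_{0\leq i\leq n,\,1\leq j\leq m}$, and put $K:=E(A,p)$ and
$g_i:=\sum_jA_{ij}f_j$. Define $\xi\in K[[t]]^n$ and $\beta\in K[[t]]$ by
\begin{equation}\label{eq:fix}
\xi_i=p_i+t\,g_i(\xi)\quad(1\leq i\leq n),\qquad \beta:=t\,g_0(\xi).
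\end{equation}
Then $f_1,\ldots,f_m$ have no common root in $\overline{E}^{\,n}$ if and only if
\begin{equation}\label{eq:span}
t^W\in\mathrm{span}_K\{t^i\beta^j \mid 0\leq i<W,\ 0\leq j\leq W\}
\quad\text{in } K[[t]]/(t^N).
\end{equation}
\end{thm}

Equation (\ref{eq:fix}) determines $\xi$ one coefficient at a time, with no
divisions. Define the {\bf test matrix} of the system to be the
$N\times(W^2+W+1)$ matrix whose columns list the first $N$ coefficients of the
series $t^i\beta^j$ above and, last, of $t^W$. Then (\ref{eq:span}) says that
deleting the last column does not change the rank.

It remains to replace the indeterminates by explicit numbers. For a polynomial
$G$ with integer coefficients, let $\|G\|$ be the sum of their absolute values.
Define the {\bf size} of $G$ to be $\lambda(G):=\max\{\deg G,\log_2\|G\|\}$,
with $\lambda(0):=0$. The following is a variant of Koiran's explicit test
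sequences \cite{koiconst}.

\begin{thm}\label{thm:hit}
Let $\kappa,r\geq1$ and $h:=\kappa+2$, and let $\Delta\geq h$ be a power of $2$.
Put $M:=\Delta^{(r+2)h}$, and for $0\leq j<h$ put
\[ z_j:=2^{M^j},\qquad
v(j):=\bigl(z_j,z_j^{\Delta},\ldots,z_j^{\Delta^{r-1}}\bigr)\in\Z^r. \]
Suppose $G\in\Z[w_1,\ldots,w_\kappa,v_1,\ldots,v_r]$ has size less than
$\Delta$, and $c\in\C^\kappa$ is such that $G(c,v)$ is not the zero polynomial
in $v$. Then $G(c,v(j))\neq0$ for some $j$. Furthermore, the {\bf test points}
$v(j)$ can all be computed with $(r+2)h^2\log_2\Delta$ squarings.
\end{thm}

The three theorems are proved in section \ref{sec:proofs}, and two routine facts
about $Q_F$ are checked in the appendix. We first describe where the ideas come
from and work through an example.

\subsection{Related Results and Sources}

The proof in \cite{roj} rests on algorithms for the toric resultant, on the
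toric perturbation and rational univariate representation of \cite{gcp}, on a
reduction to square systems adapted from \cite{gh}, and on a derandomization
theorem from \cite{koidim}. A later account \cite{front} states the bound
$\cO(n^4kM_F^{2.376}V_F^5+nk\log(m+n))$, where $M_F$ is at most the largest
number of lattice points in a translate of $(n+1)Q_F$. By averaging over
translates, this largest number is at least $(n+1)^nV_F/n!\geq2^nV_F$. So theorem
\ref{thm:main} also implies the bound obtained by substituting it for $M_F$.

For equations of degree at most $D$, Chistov \cite{chistov} computes the
dimension deterministically in time polynomial in $D^n$ and the input size. The
randomized algorithms of \cite{lecerf,hjs} compute an entire equidimensional
decomposition. One would expect that derandomizing such an algorithm by the
methods of \cite{koiconst} also gives a bound polynomial in $n$, $k$ and $V_F$.
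Our contribution is therefore mainly the brevity of the argument.

More recently, Andrews, Garg and Schost \cite{ags} placed feasibility and
dimension in the counting hierarchy; see also \cite{agos,meiburg}. They too use
power series. They follow all the roots of a start system in order to compute a
resultant, and then treat affine systems through the generalized characteristic
polynomial. Theorem \ref{thm:test} needs only one branch, whose starting point
is $p$. It requires no separate treatment of multiple roots, excess components,
roots at infinity, or systems with $m\neq n$.

The closest earlier work is Jelonek's proof of the effective Nullstellensatz
\cite{jelonek}. The embedding $(x,t)\mapsto(x,tf_1,\ldots,tf_m)$, followed by a
generic finite projection, is his idea, and it gives the implication
(a)$\Rightarrow$(b) in section \ref{sub:test}. Projections with indeterminate
coefficients are used for the same purpose in \cite{dks}. What we add is the
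observation that his integral equation can be detected on the single branch
(\ref{eq:fix}), and that its presence there characterizes infeasibility. We have
not seen this criterion elsewhere.

The other ingredients are also known. Equation (\ref{eq:fix}) is the setting of
Lagrange inversion, and a form of the fixed-point homotopy of \cite{cmy}.
Recovering an algebraic relation from a truncated series goes back at least to
\cite{kaltofen}. Lemma \ref{lemma:deg} is a form of Kushnirenko's bound
\cite{kush}, proved by counting lattice points in the manner of \cite{kho}. Test
sequences are due to Heintz and Schnorr \cite{hs}, and explicit ones built by
repeated squaring appear in \cite{koiconst} and in the Witness Theorem of
\cite{bcss}. We include a pigeonhole proof of the version we need. None of these
results is assumed below: we use only textbook algebra and geometry.

\begin{rem}
The test points are cheap to compute in the BSS model but have enormously many
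digits. Theorem \ref{thm:main} is thus a statement about arithmetic complexity,
as is \cite[Thm.~1]{roj}. We make no claim about bit complexity, or about the
height and prime density estimates of \cite{roj}.
\end{rem}

\subsection{A Univariate Example}

Take $F=(x,\,x-c)$, so that $V=1$ and $W=2$. Then $g_i=\alpha_ix-\gamma_i$, where
$\alpha_i=A_{i1}+A_{i2}$ and $\gamma_i=cA_{i2}$. Solving (\ref{eq:fix}) gives
$\xi=(p-\gamma_1t)/(1-\alpha_1t)$, and hence
\[ c\,(A_{11}A_{02}-A_{01}A_{12})\,t^2
   +(\alpha_0p-\gamma_0+\alpha_1\beta)\,t-\beta=0. \]
If $c\neq0$ then $F$ has no root, and dividing by the leading coefficient gives
(\ref{eq:span}). If $c=0$ then $F$ has a root, and the relation becomes
$(\alpha_0p+\alpha_1\beta)t-\beta=0$. Its leading coefficient in $t$ now involves
$\beta$, so no multiple of it is monic in $t$. We will see that this leading
coefficient detects the existence of a root in general.

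\section{Proofs of Theorems \ref{thm:main}, \ref{thm:test}, and \ref{thm:hit}}
\label{sec:proofs}

\subsection{The Proof of Theorem \ref{thm:main}}

Let $\ell_1,\ldots,\ell_n$ be affine forms in $x$ with indeterminate
coefficients. For $0\leq d\leq n$, let $\cM_d$ be the test matrix of
$(F,\ell_1,\ldots,\ell_d)$, taking $Q=Q_F$. Its entries are polynomials in a list
$v$ of $r$ indeterminates, namely $p$, the entries of $A$, and the coefficients
of the $\ell_i$. We use the same list, the one for $d=n$, for every $d$. The
algorithm is the following.

\begin{itemize}
\item[{\bf Step 0}] Compute $V_F$ by lemma \ref{lemma:poly} of the appendix. Set
$W:=(n+1)V_F$ and $N:=2W^2+1$.
\item[{\bf Step 1}] Replace $F$ by a maximal linearly independent sublist. Let
$\kappa$ be its number of terms.
\item[{\bf Step 2}] Compute the test points $v(0),\ldots,v(\kappa+1)$ of theorem
\ref{thm:hit}, with $\log_2\Delta:=(N+4)\lceil\log_2 5W\rceil$.
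\item[{\bf Step 3}] For each $d$, let $\rho_d$ be the largest rank of $\cM_d$ at
a test point. Define $\rho'_d$ in the same way, with the last column deleted.
\item[{\bf Step 4}] Output $d-1$, where $d$ is least with $\rho_d=\rho_d'$.
\end{itemize}

By lemma \ref{lemma:poly}, $Q_F$ contains at most $W$ lattice points, and every
$f_i$ has degree at most $W$. Step 1 does not change $Z_F$, and afterwards
\[ m\leq W,\qquad \kappa\leq\min\{k,W^2\},\qquad r=\cO(nW). \]

\noindent{\bf Correctness:} A generic affine hyperplane misses a finite set, and
lowers the dimension of an infinite affine algebraic set by exactly one. So
$(F,\ell_1,\ldots,\ell_d)$ has no root, over the algebraic closure of its
coefficient field, if and only if $d>\dim Z_F$. By theorem \ref{thm:test}, this
holds if and only if deleting the last column of $\cM_d$ preserves its rank over
$\C(v)$.

Specializing $v$ cannot increase a rank. On the other hand, lemma
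\ref{lemma:size} below and theorem \ref{thm:hit} show that each nonzero minor of
$\cM_d$ remains nonzero at some test point. So $\rho_d$ and $\rho_d'$ are the two
ranks over $\C(v)$, and the output is $\dim Z_F$.

\medskip\noindent{\bf Complexity:} Step 0 costs $\cO(nkW^6)$ by lemma
\ref{lemma:poly}. Step 1 collects equal monomials and applies Gaussian
elimination to at most $k$ vectors of length at most $W$, which costs
$\cO(kW^3)$. Step 2 costs
\[ \cO(r\kappa^2\log\Delta)=\cO(nW\cdot kW^2\cdot W^2\log W)=\cO(nkW^6). \]

For Step 3, fix $d$ and a test point, and run the recursion (\ref{eq:fix}) with
these numerical values. The monomials of the $g_i$ can all be obtained from
$\xi_1,\ldots,\xi_n$ by at most $W^2$ multiplications of series. We store all the
intermediate products and extend them one order at a time. Each new coefficient
of a product costs $\cO(N)$, and the coefficient of $t^s$ in $g_i(\xi)$ is the
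coefficient of $t^{s+1}$ in $\xi_i$. So finding $\xi$, $\beta$ and the powers
$\beta^2,\ldots,\beta^W$ modulo $t^N$ costs $\cO(W^2N^2)=\cO(W^6)$. The two ranks
cost $\cO(N^3)=\cO(W^6)$.

Since there are $(n+1)(\kappa+2)$ choices of $d$ and test point, the total is
$\cO(nkW^6)=\cO(n^7kV_F^6)$. \qed

\begin{lemma}\label{lemma:size}
Regard the $\kappa$ coefficients of $F$ as variables $w$. Then every minor of
$\cM_d$ is a polynomial in $\Z[w,v]$ of size less than $\Delta$.
\end{lemma}

\noindent{\bf Proof:} The size of a product is at most the sum of the sizes, and
the size of a sum of $s$ polynomials exceeds the largest of their sizes by at
most $\log_2s$. Each $g_i$ is a sum of at most $\kappa+n(n+1)\leq2W^2$ monomials,
each of degree at most $W$ in $x$ and at most $2$ in $(w,v)$. So the iteration
$\xi_i\leftarrow p_i+tg_i(\xi)$, performed in $\Z[w,v,t]$, takes sizes at most
$\lambda$, where $\lambda\geq1$, to sizes at most
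\[ W\lambda+3+\log_2(2W^2+1)\leq5W\lambda. \]
Starting from $\xi=p$, it yields $\xi$ and $\beta$ modulo $t^N$ within $N+1$
rounds. Hence the entries of $\cM_d$ have size at most $(5W)^{N+2}$, and its
minors have size at most $N(5W)^{N+2}+\log_2N!<(5W)^{N+4}\leq\Delta$. \qed

\subsection{The Proof of Theorem \ref{thm:test}}\label{sub:test}

Let $L:=E(A)$, and consider in $L[x,t]$ the polynomials
\[ y_0:=t\,g_0(x),\qquad y_i:=x_i-t\,g_i(x)\quad(1\leq i\leq n). \]
At $t=0$, the Jacobian determinants of $(y_0,y_1,\ldots,y_n)$ and
$(t,y_1,\ldots,y_n)$ with respect to $(t,x)$ are $g_0(x)\neq0$ and $1$. So each
of these tuples is algebraically independent over $L$. The relations among
$y_0,\ldots,y_n,t$ are therefore the multiples of one irreducible polynomial
$P\in L[Y_0,\ldots,Y_n,T]$, which involves both $Y_0$ and $T$.

The polynomials $y_0,\ldots,y_n,t$ have their exponent vectors in
$Q\times[0,1]$, whose normalized volume is $W$. By Gauss' lemma, $P$ gives the
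minimal polynomial of $t$ over $L(y_0,\ldots,y_n)$, and that of $y_0$ over
$L(t,y_1,\ldots,y_n)$. Lemma \ref{lemma:deg} below thus shows that
\[ \deg_TP\leq W,\qquad \deg_{Y_0}P\leq W. \]
Let $a(Y_0,\ldots,Y_n)\neq0$ be the leading coefficient of $P$ with respect to
$T$. We prove that the following are equivalent:
\begin{itemize}
\item[(a)] $f_1,\ldots,f_m$ have no common root;
\item[(b)] $a$ is constant;
\item[(c)] $a$ does not involve $Y_0$;
\item[(d)] condition (\ref{eq:span}) holds.
\end{itemize}

\noindent{\bf (b)$\Rightarrow$(a):} If $q$ is a common root, then setting $x=q$
in $P(y,t)=0$ gives $P(0,q,t)=0$ identically in $t$. So $a(0,q)=0$, and $a$ is
not constant.

\medskip\noindent{\bf (a)$\Rightarrow$(b):} By the Nullstellensatz we have
$1=\sum_ju_jf_j$ with $u_j\in E[x]$, and so $t=\sum_ju_j\cdot tf_j$. Hence
$(x,t)\mapsto(x,tf_1,\ldots,tf_m)$ is an isomorphism onto a closed variety
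$X\subseteq\mathbb{A}^{n+m}$ of dimension $n+1$. The map $y=(y_0,\ldots,y_n)$ is
this isomorphism followed by the linear map
\[ \pi_A(x,z):=(A_0z,\ x_1-A_1z,\ \ldots,\ x_n-A_nz), \]
where $A_i$ is row $i$ of $A$.

The points at infinity of $X$ form a set $X_\infty\subseteq\mathbb{P}^{n+m-1}$ of
dimension $n$, defined over $E$. For $(x:z)\in X_\infty$, the equation
$\pi_A(x,z)=0$ is impossible if $z=0$, and otherwise imposes $n+1$ independent
affine conditions on $A$. So the matrices for which $\ker\pi_A$ meets $X_\infty$
lie in a proper subvariety defined over $\overline{E}$, and our matrix of
indeterminates is not among them.

A linear map whose kernel misses $X_\infty$ is finite on $X$. (This is the
geometric form of Noether normalization \cite[Ch.~I, \S5]{shafa}.) So $t$ is
integral over $\overline{L}[y]$, hence over $L[y]$. Thus $P$ divides a polynomial
that is monic in $T$, and $a$ is constant.

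\medskip\noindent{\bf (b)$\Leftrightarrow$(c):} One direction is trivial, so
assume (c) and fix $i\geq1$. Let $\sigma$ be the $E$-automorphism of $L$ that adds
row $0$ of $A$ to row $i$. Acting on coefficients, it sends $y_i$ to $y_i-y_0$
and fixes $t$ and the other $y_j$. Applying it to $P(y,t)=0$ shows that the
irreducible polynomial $P^\sigma(Y_0,\ldots,Y_i-Y_0,\ldots,Y_n,T)$ is also a
relation, hence a scalar multiple of $P$. Its leading coefficient
$a^\sigma(Y_1,\ldots,Y_i-Y_0,\ldots,Y_n)$ is therefore free of $Y_0$. This forces
$a$ to be free of $Y_i$. Since $i$ was arbitrary, $a$ is constant.

\medskip\noindent{\bf (c)$\Leftrightarrow$(d):} Put $P_p(Y,T):=P(Y,p,T)$. Since
the $p_i$ are indeterminates, $P_p$ is irreducible in $K[Y,T]$ by Gauss' lemma,
and its leading coefficient in $T$ is $a(Y,p)$. By (\ref{eq:fix}), the
substitution $x=\xi$ sends $(y_0,y_1,\ldots,y_n)$ to $(\beta,p)$. Hence
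\[ P_p(\beta,t)=0. \]
If (c) holds, we multiply this identity by $t^{W-\deg_TP}/a(p)$ and obtain
(\ref{eq:span}).

Conversely, (\ref{eq:span}) gives $R\in K[Y,T]$, monic of degree $W$ in $T$ and of
degree at most $W$ in $Y$, with $R(\beta,t)\equiv0\pmod{t^N}$. Since $W<N$, the
polynomial $R$ involves $Y$. The Sylvester resultant
$\mathrm{Res}_Y(P_p,R)\in K[T]$ lies in the ideal generated by $P_p$ and $R$, so
it is divisible by $T^N$. Its degree is at most $2W^2<N$, so it is zero. As $P_p$
is irreducible, it divides $R$. So $a(Y,p)$ divides $1$, which is (c). \qed

\begin{lemma}\label{lemma:deg}
Let $\Pi\subset\R^\nu_{\geq0}$ be a lattice polytope containing the origin, of
normalized volume $W>0$. Let $\varphi_0,\ldots,\varphi_\nu$ be polynomials in
$\nu$ variables over a field $L$, with exponent vectors in $\Pi$. If
$\varphi_1,\ldots,\varphi_\nu$ are algebraically independent, then $\varphi_0$
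has degree at most $W$ over $L(\varphi_1,\ldots,\varphi_\nu)$.
\end{lemma}

\noindent{\bf Proof:} Otherwise, for every $s$, the products
$\varphi_0^{i_0}\cdots\varphi_\nu^{i_\nu}$ with $i_0\leq W$ and
$i_1+\cdots+i_\nu\leq s$ are linearly independent over $L$. There are at least
$(W+1)s^\nu/\nu!$ of them. But their exponent vectors lie in $(s+W)\Pi$, which
contains only $(W+o(1))s^\nu/\nu!$ lattice points as $s\to\infty$. \qed

\subsection{The Proof of Theorem \ref{thm:hit}}

Every coordinate of a test point has the form $2^{\Delta^s}$ with
$0\leq s<(r+2)h^2$. Each such number is obtained from the previous one by
$\log_2\Delta$ squarings, which gives the stated cost.

The substitution $v_i=z^{\Delta^{i-1}}$ sends the distinct $v$-monomials of $G$ to
distinct powers of $z$. Make this substitution, and discard the powers of $z$
whose coefficients vanish at $w=c$. We obtain
\[ H(w,z)=b(w)z^e+H_1(w,z),\qquad \deg_zH_1<e<\Delta^r,\qquad b(c)\neq0, \]
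with $\deg_wH<\Delta$, $\|H\|<2^\Delta$, and $H(c,z_j)=G(c,v(j))$. Suppose these
$h$ values all vanish. Then $e\geq1$.

We first reduce powers of $z$ modulo $H$. Start from $1$, and repeatedly multiply
by $bz$ and replace $bz^e$ by $-H_1$. Each round keeps the degree in $z$ below
$e$, raises the degree in $w$ by less than $\Delta$, and multiplies the norm by
at most $\|H\|$. Performing $i$ rounds and then multiplying by $b^{M-i}$ gives,
for each $0\leq i<M$, a polynomial $S_i\in\Z[w,z]$ with
\[ S_i\equiv b^Mz^i \pmod H,\qquad \deg_zS_i<\Delta^r,\qquad
   \deg_wS_i<M\Delta,\qquad \|S_i\|\leq2^{M\Delta}. \]

For an integer $0\leq\alpha<M^h$ with base-$M$ digits
$\alpha_0,\ldots,\alpha_{h-1}$, define
\[ R_\alpha:=\prod_{j=0}^{h-1}S_{\alpha_j}(w,Z_j)\in\Z[w,Z_0,\ldots,Z_{h-1}]. \]
At the point $(c,z_0,\ldots,z_{h-1})$, it takes the value
$b(c)^{hM}\prod_jz_j^{\alpha_j}=b(c)^{hM}2^\alpha$. Since binary expansions are
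unique, the $2^{M^h}$ subset sums of the $R_\alpha$ are distinct polynomials.

Now put $B:=hM\Delta$. These sums all involve only a fixed set of at most
$B^\kappa\Delta^{rh}$ monomials. Each coefficient is an integer of absolute value
at most $M^h2^B$, so it has at most $3M^h2^B\leq2^{2B}$ possible values. Therefore
\[ M^h\leq2B^{\kappa+1}\Delta^{rh}=2M^{h-1}(h\Delta)^{h-1}\Delta^{rh}. \]
Since $h\leq\Delta$, this gives $M\leq2\Delta^{(r+2)h-2}<M$, a contradiction. \qed

\section{Appendix: Background on Lattice Polytopes}

The facts below are standard. The lattice point count is Blichfeldt's inequality,
and the algorithm constructs a {\bf placing triangulation} \cite[\S4.3]{drs}.
Both use that a lattice simplex has normalized volume at least $1$, so that a
lattice triangulation of a polytope inside $Q_F$ has at most $V_F$ simplices.

\begin{lemma}\label{lemma:poly}
Let $W:=(n+1)V_F$. Then $Q_F$ contains at most $V_F+n\leq W$ lattice points, and
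every $f_i$ has degree at most $V_F$. Furthermore, $V_F$ can be computed with
$\cO(nkW^6)$ bit operations.
\end{lemma}

\noindent{\bf Proof:} Triangulate $Q_F$ using all its lattice points as vertices,
and list the simplices so that each one after the first shares a facet with an
earlier one. The first has $n+1$ vertices and each later one adds at most one,
which gives the count. For a nonzero exponent vector $u$ of $F$, the simplices
with vertices $\bO,e_1,\ldots,e_n$ and $u,e_1,\ldots,e_n$ lie in $Q_F$ and have
disjoint interiors. Their normalized volumes add up to $u_1+\cdots+u_n$, which
gives the degree bound.

To compute $V_F$, start with the standard simplex and insert the $k$ exponent
vectors in turn. To insert $u$, find each facet that belongs to just one current
simplex and whose hyperplane strictly separates $u$ from the interior of that
simplex. Add the cones from $u$ over these facets. The result triangulates the
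convex hull of the points inserted so far. At the end, sum the normalized volumes
of the simplices.

There are never more than $W$ facets. So an insertion takes $\cO(W^2)$
comparisons of facets and $\cO(W)$ determinants of order $n$ with entries bounded
by $W$, and the final sum takes $\cO(W)$ more such determinants. A comparison
costs $\cO(n^2\log W)$ bit operations. By fraction-free elimination
\cite{bareiss}, a determinant takes $\cO(n^3)$ operations on integers of
$\cO(n\log W)$ bits, hence $\cO(n^5\log^2W)$ bit operations. Since $n<W$, the
total is $\cO(nkW^6)$. \qed

\end{document}
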